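\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\s}{\mathbf{S}}
\newcommand{\sos}{\mathbf{S}\circ\mathbf{S}}
\newcommand{\srs}{\mathbf{S}\circ\mathbf{r}\circ\mathbf{S}}
\newcommand{\sis}{\mathbf{S}\circ\mathbf{i}\circ\mathbf{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\st}[1]{\mathrm{#1}}
\newcommand{\iA}{\mathsf{A}}
\newcommand{\iB}{\mathsf{B}}
\newcommand{\iC}{\mathsf{C}}
\newcommand{\iD}{\mathsf{D}}
\newcommand{\iE}{\mathsf{E}}

\begin{document}

\title{Two passes through a stack and a symmetry:\\ short proofs of the enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

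\begin{abstract}
Bouvel and Guibert enumerated the permutations sorted by two passes through a stack when a symmetry is applied between the passes. With reversal, these permutations share the joint distribution of fifteen statistics with the two-stack sortable ones. With inversion, they are counted by the Baxter numbers. We reduce the first theorem to a short induction on the definition of stack sorting. We obtain the second by encoding the permutations as ballot sequences, which can be counted directly. Neither proof uses generating trees or generalized patterns.
\end{abstract}

\section{Introduction}

\subsection{Words, permutations and patterns}

A \emph{word} is a finite sequence of distinct integers, and $\sym_n$ is the set of words whose letters are $1,\dots,n$. A \emph{subword} is a subsequence, and a \emph{factor} is a subword occupying consecutive indices. A word \emph{avoids} a pattern $\tau\in\sym_k$ if none of its subwords has its letters in the same relative order as $\tau$. We write $\mathbf{r}$ for reversal and $\mathbf{i}$ for inversion of permutations. The notation $w=LxR$ always means that $x$ is the largest letter of $w$. Table~\ref{table:stats} defines the statistics that we need.

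\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
$\st{des},\st{maj}$ & number and sum of the indices $i$ with $\pi_i>\pi_{i+1}$ (the descents)\\ \hline
$\st{peak},\st{valley}$ & number of $i$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$, resp.\ $\pi_{i-1}>\pi_i<\pi_{i+1}$\\ \hline
$\st{ddes},\st{dasc}$ & number of $i$ with $\pi_{i-1}>\pi_i>\pi_{i+1}$, resp.\ $\pi_{i-1}<\pi_i<\pi_{i+1}$\\ \hline
$\st{lir},\st{ldr}$ & length of the longest increasing, resp.\ decreasing, prefix\\ \hline
$\st{rir},\st{rdr}$ & length of the longest increasing, resp.\ decreasing, suffix\\ \hline
$\st{lmax},\st{rmax}$ & number of letters exceeding all those to their left, resp.\ right\\ \hline
$\st{indmax}$ & index of the letter $n$\\ \hline
$\st{slmax}$ & length of the longest prefix whose largest letter is $\pi_1$\\ \hline
$\st{zeil}$ & length of the longest subword of the form $n\,(n-1)\,(n-2)\cdots$\\ \hline
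\end{tabular}
\caption{Fifteen statistics of a permutation $\pi\in\sym_n$.}
\label{table:stats}
\end{table}

\subsection{The stack sorting operator}

The operator $\s$ fixes the empty word and satisfies $\s(LxR)=\s(L)\,\s(R)\,x$. We use two classical facts \citep[Section 2.2.1]{Knuth}.
\begin{itemize}
\item[(K1)] For $\sigma\in\sym_n$, we have $\s(\sigma)=12\cdots n$ if and only if $\sigma$ avoids $231$.
\item[(K2)] A stack with input $1,2,\dots,n$ can output $\sigma\in\sym_n$ by some sequence of pushes and pops if and only if $\sigma$ avoids $312$. This sequence is then unique.
\end{itemize}
For an operator $\mathbf{F}$ and $n\ge1$, let $\Id_n(\mathbf{F})=\{\pi\in\sym_n:\mathbf{F}(\pi)=12\cdots n\}$. Since $\mathbf{r}(231)=132$ and $\mathbf{i}(231)=312$, fact (K1) gives
\begin{equation}\label{eq:sets}
\begin{aligned}
\Id_n(\sos)&=\{\pi\in\sym_n:\s(\pi)\text{ avoids }231\},\\
\Id_n(\srs)&=\{\pi\in\sym_n:\s(\pi)\text{ avoids }132\},\\
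\Id_n(\sis)&=\{\pi\in\sym_n:\s(\pi)\text{ avoids }312\}.
\end{aligned}
\end{equation}

\subsection{The two theorems and their earlier proofs}

The following statements were conjectured by Claesson, Dukes and Steingr\'imsson. They are the main results of \citet[Theorems 1.3 and 1.4]{BG12}.

\begin{thm}\label{thm:srs}
For every $n\geq1$, the sets $\Id_n(\sos)$ and $\Id_n(\srs)$ have the same cardinality, and the fifteen statistics of Table~\ref{table:stats} have the same joint distribution on both.
\end{thm}

\begin{thm}\label{thm:sis}
For every $n\geq1$, the cardinality of $\Id_n(\sis)$ is the Baxter number
\[
b_n=\frac{2}{n(n+1)^2}\sum_{d=0}^{n-1}\binom{n+1}{d}\binom{n+1}{d+1}\binom{n+1}{d+2}.
\]
\end{thm}

The original proof of Theorem~\ref{thm:srs} describes both sets by generalized patterns, and then refines a generating tree of \citet{DGG98} one statistic at a time. \citet{AB14} found a direct bijection, which relabels the letters of a permutation, and justified it through the decreasing trees that describe preimages under $\s$. \citet{DefantF} gave a proof by valid hook configurations. The simplest earlier proof that we know is that of \citet{DefantP}. It introduces a group generated by toggles, determines its orbits by a reduction procedure and a Catalan count, and transports preimages one toggle at a time. For $\st{zeil}$ it uses a formula from \citet{DefantF}.

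Our bijection is that of Albert and Bouvel, and the explanation of the fourteen statistics other than $\st{zeil}$ is also taken from these papers. What we simplify is the proof that the bijection works. We put on a relabeling a condition that is inherited by factors. The recursion defining $\s$ then handles the whole relabeling at once (Proposition~\ref{prop:commute}), so that no toggles, orbits or description of preimages are needed.

For Theorem~\ref{thm:sis}, the only earlier proofs that we know are those of \citet{BG12,BG14}. They describe the set by generalized patterns, match its generating tree with that of a second pattern-avoiding family, and invoke the enumeration of that family by the Baxter numbers. We obtain the formula directly from an encoding that we have not found in the literature. Besides (K1) and (K2), we use only the ballot formula for three candidates and one textbook binomial identity. The refinement by descents, left-to-right maxima and components, conjectured in \citet{BG12} and settled in \citet{BG14}, is not reproved here.

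Section~\ref{sec:similar} contains two facts about words, from which Section~\ref{sec:srs} deduces Theorem~\ref{thm:srs}. Section~\ref{sec:sis} is independent of both and proves Theorem~\ref{thm:sis}.

\section{Similar words and relabelings}\label{sec:similar}

\subsection{Similar words}

\begin{defi}
For a word $w$ and indices $i\le j$, let $m_w(i,j)$ be the index of the largest letter among $w_i,\dots,w_j$. Two words $u,v$ of the same length are \emph{similar}, written $u\sim v$, if $m_u=m_v$.
\end{defi}

This is a familiar way of saying that $u$ and $v$ have decreasing binary trees of the same shape (the same \emph{skeleton}, in Defant's terminology), but we shall not need the trees. Two properties are immediate.
\begin{itemize}
\item[(a)] In similar words, factors occupying the same indices are similar.
\item[(b)] $LxR\sim L'x'R'$ if and only if $L\sim L'$ and $R\sim R'$. Indeed, a factor of $LxR$ either contains $x$ or lies within $L$ or within $R$.
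\end{itemize}

The next statement is well known; see for instance \citet[Theorem 3.1]{DefantP}.

\begin{prop}\label{prop:unique}
Let $w$ be a word of length $n$ and $X$ a set of $n$ integers. Among the words with letter set $X$ that are similar to $w$, exactly one avoids $231$ and exactly one avoids $132$.
\end{prop}

\begin{proof}
A word $LxR$ avoids $231$ (resp.\ $132$) if and only if $L$ and $R$ do, and every letter of $L$ is smaller (resp.\ larger) than every letter of $R$. By (b), being similar to $w$ amounts to prescribing the similarity classes of $L$ and $R$, and in particular their lengths. Their letter sets are then forced, and we conclude by induction on $n$.
\end{proof}

\subsection{Relabelings that commute with stack sorting}

A \emph{relabeling} of $w$ is an injective map $\lambda$ from its letters to the integers, applied to words letter by letter. The next proposition is the key step. For the exchange of two consecutive values, it is essentially Lemma~3.1 of \citet{DefantP}.

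\begin{prop}\label{prop:commute}
If $\lambda(\s(w))\sim\s(w)$, then $\lambda(w)\sim w$ and $\s(\lambda(w))=\lambda(\s(w))$.
\end{prop}

\begin{proof}
We use induction on the length, the empty word being trivial. Let $w=LxR$. The largest letter of $\s(w)=\s(L)\s(R)x$ is its last one. The same then holds in $\lambda(\s(w))$, so $\lambda(x)$ is the largest letter of $\lambda(w)$. By (a), the hypothesis also holds for $L$ and for $R$. Induction and (b) now give $\lambda(w)=\lambda(L)\lambda(x)\lambda(R)\sim w$, and
\[
\s(\lambda(w))=\s(\lambda(L))\,\s(\lambda(R))\,\lambda(x)=\lambda(\s(L))\,\lambda(\s(R))\,\lambda(x)=\lambda(\s(w)).\qedhere
\]
\end{proof}

\section{Permutations sorted by $\srs$}\label{sec:srs}

\subsection{The bijection}

Let $\pi\in\Id_n(\sos)$, so that $\sigma=\s(\pi)$ avoids $231$. Let $\tau\in\sym_n$ be the $132$-avoiding permutation similar to $\sigma$, and let $\lambda$ be the relabeling $\sigma_i\mapsto\tau_i$. We set $\Phi(\pi)=\lambda(\pi)$.

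\begin{thm}\label{thm:phi}
The map $\Phi$ is a bijection from $\Id_n(\sos)$ to $\Id_n(\srs)$, and $\Phi(\pi)\sim\pi$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:commute} gives $\Phi(\pi)\sim\pi$ and $\s(\Phi(\pi))=\tau$, so $\Phi(\pi)\in\Id_n(\srs)$ by \eqref{eq:sets}. Exchanging the roles of $231$ and $132$ defines a map in the opposite direction. By the uniqueness in Proposition~\ref{prop:unique}, that map acts on $\Phi(\pi)$ by the relabeling $\tau_i\mapsto\sigma_i$, and so returns $\pi$. The other composition is the identity for the same reason.
\end{proof}

\begin{example}
For $\pi=315264$ we find $\sigma=132546$ and $\tau=342516$. Hence $\Phi(\pi)=435261$, and indeed $\s(435261)=342516$.
\end{example}

\subsection{The statistics}

The following proposition completes the proof of Theorem~\ref{thm:srs}.

\begin{prop}
The bijection $\Phi$ preserves every statistic of Table~\ref{table:stats}.
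\end{prop}

\begin{proof}
The permutations $\pi$ and $\Phi(\pi)$ have the same function $m$. It determines the descent set $\{i:m(i,i+1)=i\}$, and hence the ten statistics in the first five rows of the table. It also determines
\begin{align*}
\st{lmax}&=\#\{i:m(1,i)=i\}, & \st{indmax}&=m(1,n),\\
\st{rmax}&=\#\{i:m(i,n)=i\}, & \st{slmax}&=\max\{i:m(1,i)=1\}.
\end{align*}

For $\st{zeil}$, we start as in \citet[Lemma 3.1]{DefantF}. Suppose that $n(n-1)\cdots(n-k+1)$ is a subword of $\pi$. Applying the recursion for $\s$ $k$ times shows that $\sigma$ ends with $(n-k+1)\cdots(n-1)n$. Such an ending is equivalent to $m_\sigma(1,i)=i$ for all $i>n-k$, so $\tau$ has the same ending. Thus $\lambda$ fixes these $k$ letters, and the subword survives in $\Phi(\pi)$. This proves $\st{zeil}(\Phi(\pi))\ge\st{zeil}(\pi)$. The same argument for $\Phi^{-1}$ gives equality.
\end{proof}

\section{Permutations sorted by $\sis$}\label{sec:sis}

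We assemble $\pi$ by placing its letters in the order in which they appear in $\s(\pi)$. By \eqref{eq:sets} and (K2), the permutation $\pi$ belongs to $\Id_n(\sis)$ exactly when a stack can supply the letters in that order. Recording the assembly and the stack together will give a ballot sequence.

\subsection{An encoding by ballot sequences}

Consider a list of nonempty words with disjoint letter sets. We allow four types of \emph{placement} of a new letter $x$:
\begin{center}
\begin{tabular}{ll}
$\iB$: & add the one-letter word $x$ at the end of the list;\\
$\iC$: & replace the last two words $u,v$ by $uxv$;\\
$\iD$: & replace the last word $u$ by $xu$;\\
$\iE$: & replace the last word $u$ by $ux$.
\end{tabular}
\end{center}
In each case $x$ is required to be the largest letter of the word created. The next statement is the usual description of $\s$ as a postorder traversal, written for lists.

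\begin{prop}\label{prop:place}
For each $\pi\in\sym_n$, exactly one sequence of placements leads from the empty list to the list $(\pi)$. It places the letters in the order $\s(\pi)$.
\end{prop}

\begin{proof}
In any nonempty list there is exactly one way to undo a placement: if the last word is $LxR$, then the letter placed was $x$, and the type is determined by which of $L,R$ are empty. This gives existence and uniqueness. By the definition of $\s$, placing $x$ in a list $(u_1,\dots,u_h)$ appends $x$ to the concatenation $\s(u_1)\cdots\s(u_h)$. This gives the order.
\end{proof}

A \emph{program} is a string over $\{\iA,\iB,\iC,\iD,\iE\}$. It runs from left to right on the input $1,2,\dots,n$, starting with an empty stack and an empty list:
\begin{itemize}
\item $\iA$ pushes the next input letter on the stack;
\item $\iB$ pops a letter from the stack and places it with type $\iB$;
\item $\iC$, $\iD$ and $\iE$ place the next input letter with the type of the same name.
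\end{itemize}
The next input letter exceeds all those already read, so the requirement on $x$ always holds. A program is \emph{valid} if all its instructions can be executed, and it ends with the input exhausted, the stack empty and a single word in the list. This word is its \emph{result}.

\begin{prop}\label{prop:programs}
Taking the result is a bijection from valid programs to $\Id_n(\sis)$.
\end{prop}

\begin{proof}
Take a valid program with result $\pi$, and regard each $\iC$, $\iD$ or $\iE$ as a push followed at once by a pop. By Proposition~\ref{prop:place} the stack then outputs $\s(\pi)$, so $\pi\in\Id_n(\sis)$ by (K2) and \eqref{eq:sets}. The permutation $\pi$ determines the types of the placements, by Proposition~\ref{prop:place}, and the pushes and pops, by (K2). Together these determine the program.

Conversely, let $\pi\in\Id_n(\sis)$. Take the pushes and pops that output $\s(\pi)$, and name each pop by the type with which its letter is placed in Proposition~\ref{prop:place}. Suppose that $x$ has type $\iC$, $\iD$ or $\iE$. The letter $y$ placed just before it lies in the last word of the list, so $y<x$. Since the stack increases from bottom to top, $x$ was not yet in it when $y$ was popped. No pop occurs between those of $y$ and $x$, so the pop of $x$ immediately follows its push. Merging each such pair into one instruction, and naming the remaining pushes $\iA$, gives a valid program with result $\pi$.
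\end{proof}

Write $|w|_\iA$ for the number of occurrences of $\iA$ in a string $w$, and likewise for the other symbols. Let $\mathcal{W}_n$ be the set of strings $w$ over $\{\iA,\iB,\iC,\iD,\iE\}$ that have exactly $n-1$ symbols other than $\iA$, and satisfy $|w|_\iB=|w|_\iC$ and the ballot condition
\begin{equation}\label{eq:ballot}
|v|_\iA\le|v|_\iB\le|v|_\iC\qquad\text{for every suffix $v$ of $w$.}
\end{equation}

\begin{thm}\label{thm:encoding}
The valid programs are the strings $\iA^e\,\iB\,w$ with $w\in\mathcal{W}_n$ and $e=1+|w|_\iB-|w|_\iA$. Hence $\Id_n(\sis)$ is in bijection with $\mathcal{W}_n$.
\end{thm}

\begin{proof}
A valid program makes $n$ placements, the first of type $\iB$. It therefore has the form $\iA^e\,\iB\,w$, where $w$ has $n-1$ symbols other than $\iA$. Count backwards from the end of the run. When the suffix $v$ of $w$ remains to be executed, the stack holds $|v|_\iB-|v|_\iA$ letters and the list holds $1+|v|_\iC-|v|_\iB$ words. These numbers are at least $0$ and $1$ respectively, which is \eqref{eq:ballot}. For $v=w$ they equal $e-1$ and $1$, which gives the value of $e$ and the equality $|w|_\iB=|w|_\iC$.

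Conversely, under these conditions the same counts show that no instruction finds the stack or the list too short, and that their final sizes are $0$ and $1$. The number of input letters read is $e+|w|_\iA+(n-1-|w|_\iB)=n$, so the program is valid.
\end{proof}

\begin{example}
The string $w=\mathsf{DBABCEC}\in\mathcal{W}_7$ gives the program $\mathsf{AAB}\,w$. The successive lists are
\[
(2),\quad(32),\quad(32,1),\quad(32,1,4),\quad(32,154),\quad(32,1546),\quad(3271546),
\]
and $\s(3271546)=2314567$ avoids $312$.
\end{example}

\subsection{Counting the ballot sequences}

We recall two classical formulas. The first is the ballot formula of \citet{MacMahon}, or equivalently the hook length formula for the shape $(k,k,j)$. For $0\le j\le k$, the number of strings made of $j$ symbols $\iA$, $k$ symbols $\iB$ and $k$ symbols $\iC$ that satisfy \eqref{eq:ballot} is
\begin{equation}\label{eq:hook}
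\frac{(2k+j)!\,(k-j+1)(k-j+2)}{j!\,(k+1)!\,(k+2)!}.
\end{equation}
The second is the Pfaff--Saalsch\"utz identity, in the form given by \citet[equation (5.28)]{GKP}. For integers $M,N\geq0$,
\begin{equation}\label{eq:saal}
\sum_{i}\binom{M-r+s}{i}\binom{N+r-s}{N-i}\binom{r+i}{M+N}=\binom rM\binom sN.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sis}]
Fix $d$ with $0\le d\le n-1$, and put $a=n-1-d$. By Theorem~\ref{thm:encoding}, it suffices to show that the strings $w\in\mathcal{W}_n$ with $|w|_\iC+|w|_\iD=d$ are counted by the term of index $d$ in $b_n$.

If such a string has $|w|_\iA=j$ and $|w|_\iB=|w|_\iC=k$, then $|w|_\iD=d-k$ and $|w|_\iE=a-k$, and $0\le j\le k\le\min(a,d)$. Condition \eqref{eq:ballot} ignores $\iD$ and $\iE$, so these symbols can be positioned freely, in $\frac{(n-1+j)!}{(2k+j)!\,(d-k)!\,(a-k)!}$ ways. Multiplying by \eqref{eq:hook}, we find that the number of strings with given $j$ and $k$ is
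\[
\frac{2\,(n-1)!}{(d+1)!\,(a+2)!}\binom{d+1}{k+1}\binom{a+2}{a-k}\cdot\binom{n-1+j}{j}\binom{k-j+2}{2}.
\]
The sum over $j$ of the product of the last two factors is the coefficient of $z^k$ in $(1-z)^{-n}(1-z)^{-3}$, namely $\binom{n+k+2}{n+2}$. The sum over $k$ is then given by \eqref{eq:saal} with $i=k+1$ and $(M,N,r,s)=(d+2,\,a+1,\,n+1,\,n)$, the term $i=0$ being zero. The total is
\[
\frac{2\,(n-1)!}{(d+1)!\,(a+2)!}\binom{n+1}{d+2}\binom{n}{a+1}
=\frac{2}{n(n+1)^2}\binom{n+1}{d}\binom{n+1}{d+1}\binom{n+1}{d+2}.\qedhere
\]
\end{proof}

Placements of type $\iC$ or $\iD$ each create one descent, and the others create none. The proof therefore also shows that the term of index $d$ in $b_n$ counts the permutations of $\Id_n(\sis)$ with $d$ descents.

\end{document}
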